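\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimality of Landau's Tauberian theorem]{Optimality of Landau's Tauberian theorem for Dirichlet series with a functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Landau's bound $O(x^{(d-1)/(d+1)})$ for the coefficient sums of a Dirichlet series with a functional equation of degree $d$ is best possible. This holds for general Dirichlet series in every degree $d>1$, and for ordinary Dirichlet series with bounded coefficients whenever $d>3$. Under the Ramanujan condition the exponent is also optimal for ordinary series of degree $3$. This disproves a conjecture of Kaczorowski and Perelli on the abscissa of convergence in the extended Selberg class. We also answer their question on the abscissa of absolute convergence in the negative. The proofs combine an open mapping argument of Debruyne and Seifert with a procedure for correcting Dirichlet polynomials to exact solutions of the functional equation.
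\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many counting problems in number theory lead to a Dirichlet series with a functional equation, and one then has to turn this equation into an estimate for the partial sums of the coefficients. The basic tool is a quantified Tauberian theorem of Landau \cite{Lan15}, developed further in \cite{CN62, FI05}. It is responsible for the classical exponent $1/3$ in the divisor and circle problems and for the exponent $3/5$ in the Rankin-Selberg problem. Throughout the paper we fix a functional equation
\begin{equation}\label{eq:FE}
\gamma(s)F(s)=\omega\,\overline{\gamma(1-\overline{s})F(1-\overline{s})},\qquad \gamma(s)=Q^s\prod_{j=1}^J\Gamma(\lambda_js+\mu_j),
\end{equation}
where $Q,\lambda_j>0$, $\R\mu_j\ge0$ and $|\omega|=1$. We assume that its \emph{degree} $d=2\sum_j\lambda_j$ is larger than $1$, and we let
$$\alpha=\frac{d-1}{d+1},\qquad \beta=\frac{d-1}{2d}.$$
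Given $\theta\in(0,1]$ we consider Dirichlet series and their summatory functions,
$$F(s)=\sum_{n=1}^\infty\frac{a_n}{n^{\theta s}},\qquad A_F(x)=\sum_{n^\theta\le x}a_n,$$
where the coefficients grow at most polynomially. We call $F$ a \emph{solution} if it extends to an entire function of finite order satisfying \eqref{eq:FE}. For $\ep\ge0$ let
$$\|F\|_\ep=\sup_{n\in\NN}|a_n|\,n^{1-\theta-\theta\ep}.$$
We write $\cB_\theta$ for the real vector space of solutions with $\|F\|_0<\infty$, and $\cR_\theta$ for the space of solutions with $\|F\|_\ep<\infty$ for all $\ep>0$. Thus $F\in\cB_\theta$ means that the coefficients are dominated by the gaps between the frequencies $n^\theta$. The main case is $\theta=1$, that of ordinary Dirichlet series. Here $\cB_1$ consists of the solutions with bounded coefficients and $\cR_1$ of those satisfying the Ramanujan condition. All non-zero elements of these two spaces lie in the extended Selberg class $\cS^\sharp$; see \cite{KP17}. In this setting Landau's theorem reads as follows.

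\begin{thm}\label{thm:Landau}
If $F\in\cB_\theta$, then $A_F(x)=O(x^\alpha)$ as $x\to\infty$. If $F\in\cR_\theta$, then $A_F(x)=O(x^{\alpha+\ep})$ for every $\ep>0$.
\end{thm}

There is a companion result for series with poles and non-negative coefficients, in which $A_F$ is replaced by the remainder after subtracting the polar terms. For the classical examples the exponent $\alpha$ can be lowered. Hardy and Littlewood obtained $(d-1)/(d+2)$ for $\zeta(s)^d$ when $d\ge4$, see \cite[Chapter~XII]{Tit86}, and Huang \cite{Hua21} went below $3/5$ in the Rankin-Selberg problem. Both results use a factorisation of the series into $L$-functions of lower degree. In the other direction, Kaczorowski and Perelli \cite{KP05} showed that the abscissa of convergence of an entire function $F\in\cS^\sharp$ satisfies $\sigma_c(F)\ge\beta$; see also \cite{CN62}. In \cite[Section~1]{KP17} they conjectured that
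\begin{equation}\label{eq:conj}
\sigma_c(F)=\beta\quad\mbox{for every entire $F\in\cS^\sharp$},
\end{equation}
in line with the standard conjectures for the divisor problems. In the same paper they proved that the abscissae $\sigma_b$ and $\sigma_a$ of boundedness and of absolute convergence coincide in the Selberg class, and they asked whether this remains true in $\cS^\sharp$. Conrey and Ghosh \cite{CG06} have shown that the Lindel\"of hypothesis can fail in the conductor aspect when there is no Euler product. For a fixed functional equation, however, we know of no earlier example contradicting \eqref{eq:conj}.

The purpose of this paper is to show that the truth lies at Landau's end of the interval $[\beta,\alpha]$. In Theorem~\ref{thm:main} we prove that the bound $O(x^\alpha)$ cannot be improved at all on $\cB_\theta$ if $\theta<(d-1)/2$, whatever the gamma factor and the conductor may be. This covers ordinary Dirichlet series when $d>3$, and general Dirichlet series in every degree $d>1$, including the exponent $1/3$ in degree $2$. Corollary~\ref{cor:Piltz} gives examples with positive coefficients and the functional equation of $\zeta(s)^d$. In Theorem~\ref{thm:generic} we show that $\sigma_c(F)=\alpha$ for a generic $F\in\cR_1$ whenever $d\ge3$, so \eqref{eq:conj} is false. In Theorem~\ref{thm:abs} we show that $\sigma_b<\sigma_a$ can occur in $\cS^\sharp$. The optimality of $1/3$ for \emph{ordinary} series of degree $2$ is left open.

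The strategy is taken from the work of Debruyne and Seifert \cite{DS19a, DS19b} on the Ingham-Karamata theorem; see also \cite{DV18}. The open mapping theorem converts a hypothetical improvement into a uniform inequality. This inequality is then tested on translates and dilates of a function whose Fourier transform vanishes to high order at the origin. In \cite{DS19b} such functions belong to the relevant space from the outset, whereas in our problem they are Dirichlet polynomials and do not satisfy \eqref{eq:FE}. Most of the work therefore goes into Theorem~\ref{thm:corr}, which corrects them to exact solutions with pointwise control of the coefficients. The principle that a summation formula becomes flexible once its nodes are sufficiently dense is not new. It underlies the crystalline measures of Kulikov, Nazarov and Sodin \cite{KNS}, which are obtained by Hilbert space methods, and an early instance is Hecke's discovery of infinite-dimensional solution spaces in degree $2$ \cite{Hec36}. The correction theorem is proved in Section~\ref{sec:prelim}, and the main results follow in Section~\ref{sec:main}.

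We write $s=\sigma+it$, $\langle x\rangle=\max\{1,x\}$ and $D=x\,\dd/\dd x$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$ which may depend on \eqref{eq:FE}, on $\theta$ and on parameters that have been fixed, and $a\asymp b$ means $a\lesssim b\lesssim a$. Complex function spaces are regarded as real vector spaces.

\section{Preliminary results}\label{sec:prelim}

Let $\Psi(s)=\omega\,\overline{\gamma(1-\overline{s})}/\gamma(s)$. This function is holomorphic for $\sigma<1$, and we may choose $t_0\ge1$ such that all its zeros and poles satisfy $|t|\le t_0-1$. By Stirling's formula there is a real constant $c_0$ such that
$$|\Psi(s)|\asymp|t|^{d(1/2-\sigma)},\quad \frac{\Psi'}{\Psi}(s)=c_0-d\log|t|+O(|t|^{-1}),\quad \Big(\frac{\Psi'}{\Psi}\Big)'(s)=\frac{id}{t}+O(t^{-2})$$
for $|t|\ge t_0$ and bounded $\sigma$. On a fixed vertical line, therefore, the $t$-derivative of $\log|\Psi|$ is $O(|t|^{-1})$ and the second $t$-derivative of $\arg\Psi$ is $-d/t+O(t^{-2})$. Van der Corput's second derivative test \cite[Section~VIII.1.2]{Ste93} gives
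\begin{equation}\label{eq:vdC}
\left|\int_I\Psi(\sigma+it)p(t)u^{it}\,\dd t\right|\lesssim T^{d(1/2-\sigma)+1/2}\sup_I\big(|p|+T|p'|\big)
\end{equation}
for fixed $\sigma$, uniformly in $u>0$, $T\ge t_0$, intervals $I\subset\pm[T,2T]$ and $p\in C^1(I)$. We also need the function
$$W(x)=\frac{1}{2\pi i}\int_{\R s=1/2}\gamma(s)x^{-s}\,\dd s,\quad x>0.$$
Its Mellin transform is $\gamma$, and moving the contour shows that $|W(x)|\lesssim x^{-a}$ on $(0,\infty)$ for each $a>0$. The first two lemmas are versions of classical facts.

\begin{lem}\label{lem:kernel}
There exists $k\in C^\infty(0,\infty)$ such that for each $j\ge0$
\begin{equation}\label{eq:k}
|D^jk(u)|\lesssim b_j(u):=\begin{cases}u^{-1/8},&0<u\le1,\\ u^{j/d-\beta},&u\ge1,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:kW}
\int_0^\infty k(xu)W(xy)\,\dd x=\omega y^{-1}\overline{W(u/y)},\quad u,y>0.
\end{equation}
\end{lem}

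\begin{proof}
Let $0<\sigma_0<1$ and $U\ge t_0$, and let $\sigma_1$ be large. Let $\mathcal{C}$ be the polygonal path through $\sigma_1-i\infty$, $\sigma_1-iU$, $\sigma_0-iU$, $\sigma_0+iU$, $\sigma_1+iU$ and $\sigma_1+i\infty$, and set
$$k(u)=\frac{1}{2\pi i}\int_{\mathcal{C}}\Psi(s)u^{s-1}\,\dd s.$$
By Cauchy's theorem this does not depend on $\sigma_0$, $U$ or $\sigma_1$. If $\sigma_1>1+(j+1)/d$, then $D^jk$ is obtained by inserting the factor $(s-1)^j$. For $u\le1$ the choice $\sigma_0=7/8$, $U=t_0$ gives \eqref{eq:k}. For $u\ge1$ take $\sigma_0=1/2$ and $U=t_0u^{1/d}$. The horizontal segments contribute $O(u^{-1/2}U^j)$. Applying \eqref{eq:vdC} on dyadic intervals, we find that the vertical parts contribute $O(u^{-1/2}U^{j+1/2})$. This proves \eqref{eq:k}. By Fubini's theorem the left-hand side of \eqref{eq:kW} equals
$$\frac{1}{2\pi i}\int_{\mathcal{C}}\Psi(s)\gamma(s)u^{s-1}y^{-s}\,\dd s=\frac{\omega}{2\pi iy}\int_{\mathcal{C}}\overline{\gamma(1-\overline{s})}\,(u/y)^{s-1}\,\dd s.$$
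Moving $\mathcal{C}$ to the line $\sigma=1/2$ gives the right-hand side.
\end{proof}

For a function $\Theta$ on $(0,\infty)$ let $\Theta^*(y)=\omega y^{-1}\overline{\Theta(1/y)}$. Then $\Theta^{**}=\Theta$.

\begin{lem}\label{lem:theta}
A series $F$ is a solution if and only if the function $\Theta_F(y)=\sum_na_nW(n^\theta y)$ satisfies $\Theta_F=\Theta_F^*$. In particular, $\cB_\theta$ is a Banach space for the norm $\|\cdot\|_0$, and $\cR_\theta$ is a Fr\'echet space for the norms $\|\cdot\|_\ep$, $\ep>0$.
\end{lem}

\begin{proof}
The function $\Theta_F$ decays rapidly at infinity, and its Mellin transform is $\gamma F$ for large $\sigma$. If $\Theta_F=\Theta_F^*$, then
$$\gamma(s)F(s)=\int_1^\infty\Big(\Theta_F(y)y^{s-1}+\omega\,\overline{\Theta_F(y)}\,y^{-s}\Big)\,\dd y.$$
Hence $\gamma F$ is entire and bounded in vertical strips, and \eqref{eq:FE} holds. Stirling's formula in a right half-plane and \eqref{eq:FE} then show that $\gamma F$ has finite order, and so does the entire function $F$.

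Conversely, let $F$ be a solution. Then $\gamma F$ is holomorphic for $\sigma>0$, and $F$ grows at most polynomially in vertical strips by the Phragm\'en-Lindel\"of principle. We may therefore write $\Theta_F$ as the inverse Mellin transform of $\gamma F$ along $\sigma=1/2$, and \eqref{eq:FE} gives $\Theta_F=\Theta_F^*$. The last statement holds because $\Theta_F(y)$ is continuous with respect to each of the norms.
\end{proof}

We include a proof of Theorem~\ref{thm:Landau}, since it is short and the absence of an $\ep$ in the first part matters to us.

\begin{proof}[Proof of Theorem~\ref{thm:Landau}]
Let $F\in\cB_\theta$ and $T=x^{2/(d+1)}$. Take $w\in C_c^\infty(-1,1)$ with integral $1$ and let $\widetilde{w}(s)=\int w(v)e^{sv}\,\dd v$. Then
$$A_F(x)=\frac{1}{2\pi i}\int_{\R s=2}F(s)\widetilde{w}(s/T)x^s\,\frac{\dd s}{s}+O(x/T).$$
We move the contour to $\sigma=-\beta/2$ and use \eqref{eq:FE}. The first term on the right becomes $F(0)+\sum_n\overline{a_n}n^{-\theta}I_{-\beta/2}(xn^\theta)$, where
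$$I_\sigma(u)=\frac{1}{2\pi i}\int_{\R s=\sigma}\Psi(s)\widetilde{w}(s/T)u^s\,\frac{\dd s}{s}.$$
By \eqref{eq:vdC} we have $|I_\sigma(u)|\lesssim T^{(d-1)/2}(u/T^d)^\sigma$ for $\sigma=\pm\beta/2$, and the two integrals differ by $\Psi(0)$. We use $\sigma=\beta/2$ when $u\le T^d$ and $\sigma=-\beta/2$ otherwise. Since $|a_n|n^{-\theta}\lesssim1/n$, the sum is $O(T^{(d-1)/2}+\log T)=O(x^\alpha)$. If $F\in\cR_\theta$, the same estimates hold with an additional factor $x^\ep$.
\end{proof}

For the rest of this section we assume that $\theta\le(d-1)/2$, and we let
$$\rho_0=\frac{1}{d-\theta},\qquad \ell(\kappa)=\rho_0\Big(\theta\kappa+\theta-\frac{d-1}{2}\Big).$$
Note that $\theta\rho_0<1$ and that $-\beta\le\ell(\kappa)\le\theta\rho_0\kappa$ for $\kappa\ge0$. Moreover, $\ell(0)<0$ if $\theta<(d-1)/2$. Since $\theta\le1$ we also have
\begin{equation}\label{eq:room}
\frac1\theta\ge\frac{2}{d-1}>\rho_0+\frac1d.
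\end{equation}
Let $w_\kappa(x)=x^{-1/4}$ for $x\le1$ and $w_\kappa(x)=x^\kappa$ for $x\ge1$. We denote by $Y(\kappa,\rho,m)$ the Banach space of functions $\phi\in C^m(0,\infty)$ for which
$$\|\phi\|_{\kappa,\rho,m}=\max_{0\le j\le m}\,\sup_{x>0}\frac{|D^j\phi(x)|}{w_\kappa(x)\langle x\rangle^{\rho j}}<\infty.$$
Consider the quadrature error
$$E(f)=\sum_{n=1}^\infty\theta n^{\theta-1}f(n^\theta)-\int_0^\infty f(y)\,\dd y.$$
Fix $\psi\in C_c^\infty(1/2,2)$ with $\psi\ge0$ such that the functions $\psi_R(y)=\psi(y/R)$, $R\in2^\ZZ$, form a partition of unity on $(0,\infty)$. We define
$$K_R\phi(x)=E\big(\psi_R\,\overline{\phi}\,k(x\,\cdot)\big),\qquad K\phi=\sum_{R\in2^\ZZ}K_R\phi.$$
Thus $K\phi$ is the transform, with kernel $k$, of the error made in replacing $\phi$ by its samples. The next lemma shows that $K$ improves growth, and for suitable parameters also regularity.

\begin{lem}\label{lem:K}
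Let $0\le\kappa\le1$ and $1/d\le\rho<1/\theta$. Let $m\ge2$ and $m'\ge0$ be integers such that $m(1/\theta-\rho)>2+m'/d$. Then for $\phi\in Y(\kappa,\rho,m)$ and $0\le j\le m'$ we have
\begin{equation}\label{eq:K}
\sum_{R\in2^\ZZ}|D^jK_R\phi(x)|\lesssim\|\phi\|_{\kappa,\rho,m}\begin{cases}x^{-1/8},&x\le1,\\ x^{\ell(\kappa)+\rho_0j},&x\ge1,\end{cases}
\end{equation}
and the series converges locally uniformly. In particular, $K$ is a bounded real-linear operator from $Y(\kappa,\rho,m)$ to $Y(\ell(\kappa),\rho_0,m')$.
\end{lem}

\begin{proof}
If $f$ is supported in $(R/2,2R)$, then $|E(f)|\lesssim R\sup|f|$. If in addition $R\ge1$ and $f\in C^m$, we apply the Poisson summation formula to $g(v)=\theta v^{\theta-1}f(v^\theta)$ and obtain
$$|E(f)|\lesssim\|g^{(m)}\|_{L^1}\lesssim R^{1-m/\theta}\max_{l\le m}\sup|D^lf|.$$
Assume that $\|\phi\|_{\kappa,\rho,m}=1$ and take $f=\psi_R\overline{\phi}\,(D^jk)(x\,\cdot)$, so that $E(f)=D^jK_R\phi(x)$. Since $b_{j+l}(u)=b_j(u)\langle u\rangle^{l/d}$, the two estimates give
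\begin{align}
|D^jK_R\phi(x)|&\lesssim Rw_\kappa(R)b_j(xR),\label{eq:K1}\\
|D^jK_R\phi(x)|&\lesssim R^{1+\kappa}b_j(xR)\left(\frac{R^\rho+\langle xR\rangle^{1/d}}{R^{1/\theta}}\right)^m,\quad R\ge1.\label{eq:K2}
\end{align}
Let $R_x=\langle x\rangle^{\theta\rho_0}$, so that $(\langle x\rangle R_x)^{1/d}=R_x^{1/\theta}$. As a function of $R$, the right-hand side of \eqref{eq:K1} is continuous and piecewise a power with exponent at least $1/4$. The terms with $R\le R_x$ therefore contribute $O(R_x^{1+\kappa}b_j(xR_x))$. If $R=SR_x$ with $S\ge1$, then the bracket in \eqref{eq:K2} is at most $2S^{\rho-1/\theta}$, and $b_j(xR)\le S^{j/d}b_j(xR_x)$. Hence
$$|D^jK_R\phi(x)|\lesssim R_x^{1+\kappa}b_j(xR_x)\,S^{2+j/d-m(1/\theta-\rho)},$$
and the exponent of $S$ is negative. So the whole sum is $O(R_x^{1+\kappa}b_j(xR_x))$, which is \eqref{eq:K}. These majorants also give locally uniform convergence.
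\end{proof}

We can now prove the correction theorem. Its hypothesis \eqref{eq:test} says that a sequence located near $X$ has mass at most $M$ and almost annihilates functions oscillating at frequencies below $T$. The correction is then concentrated near the dual scale $Z=T^d/X$.

\begin{thm}\label{thm:corr}
Let $\theta\le(d-1)/2$ and $1/d\le\rho<1/\theta$. There exists $N\in\NN$ with the following property. Let $X,T\ge1$ and $M>0$, let $Z=T^d/X$, and assume that $T\le Z^\rho$. Let $c=(c_n)$ be a sequence supported in $\{n:X/2\le n^\theta\le5X\}$ such that
\begin{equation}\label{eq:test}
\Big|\sum_nc_nf(n^\theta)\Big|\le MT^{-i}\max_{l\le i}\,\sup_{[X/2,5X]}|D^lf|
\end{equation}
for $i\in\{0,N\}$ and all smooth $f$. Then there is a solution $F$ whose coefficients satisfy, for every $\ep\in(0,1]$ and with $x=n^\theta$,
\begin{equation}\label{eq:corr}
|a_n-c_n|\le C_\ep\frac{M\,n^{\theta-1}}{T^{(d-1)/2}}\left(\min\Big\{\frac xZ,\Big(\frac Zx\Big)^\beta\Big\}+Z^{-\ep}x^{\ell(\ep)}\right).
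\end{equation}
The constants $C_\ep$ do not depend on $X$, $T$, $M$, $c$ or $n$.
\end{thm}

\begin{proof}
By \eqref{eq:room} we may choose integers $m_0,m\ge2$ and $N$ such that
$$m_0\Big(\frac1\theta-\rho_0\Big)>2+\frac{m_0+1}{d},\qquad m\Big(\frac1\theta-\rho\Big)>2+\frac{m_0}{d},\qquad N\ge d(\rho m+2).$$
For a finitely supported sequence $c$ let $Vc(x)=\sum_n\overline{c_n}k(xn^\theta)$. By \eqref{eq:k} we always have $Vc\in Y(-\beta,\rho,m)$.

We first estimate $Vc$ for the given sequence. Let $M_1=MT^{-(d-1)/2}$ and $j\le m$. By \eqref{eq:test} and \eqref{eq:k},
$$|D^jVc(x)|\lesssim M\min\big\{b_j(xX),T^{-N}b_{j+N}(xX)\big\}.$$
For $x\ge1/X$ the right-hand side equals $M_1T^j(x/Z)^{j/d-\beta}\min\{1,(x/Z)^{N/d}\}$. Using $T\le Z^\rho$, $\rho\ge1/d$ and $N/d-\beta\ge\rho m+1$, we get
\begin{equation}\label{eq:Vc}
|D^jVc(x)|\lesssim M_1x^{\rho j}\min\big\{x/Z,(Z/x)^\beta\big\},\quad x\ge1/X.
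\end{equation}
For $x\le1/X$ we get the bound $MT^{-N}x^{-1/8}\le M_1Z^{-1}x^{-1/8}$, because $N\ge2d$ and $Z\le T^d$. Since $Z\ge1$ it follows that
\begin{equation}\label{eq:Vcnorm}
\|Vc\|_{\ep,\rho,m}\lesssim M_1Z^{-\ep},\quad 0<\ep\le1.
\end{equation}

Next we solve a fixed point equation. Let $Y=Y(1,\rho_0,m_0)$. By \eqref{eq:K} with $m'=m_0+1$, the operator $K$ gains a derivative on $Y$ and improves the weight both at $0$ and at infinity. Hence $K$ is compact on $Y$, by the Arzel\`a-Ascoli theorem, and the range $Y_0$ of $I-K$ is closed and has finite codimension. Let $\pi\colon Y\to Y/Y_0$ be the quotient map. By Lemma~\ref{lem:K} the real-linear map $\pi KV$ is defined on all finitely supported sequences. Its image is finite-dimensional, so it is already attained on the sequences supported in some fixed interval $[1,n_1]$. There is therefore a sequence $c'$ supported in $[1,n_1]$ such that
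$$KV(c+c')\in Y_0\quad\mbox{and}\quad\max_n|c_n'|\lesssim\|KVc\|_Y.$$
By the open mapping theorem there exists $\chi\in Y$ with $(I-K)\chi=KV(c+c')$ and $\|\chi\|_Y\lesssim\|KVc\|_Y$. The function $\phi=V(c+c')+\chi$ then satisfies
\begin{equation}\label{eq:fix}
\phi=V(c+c')+K\phi.
\end{equation}
Let $F$ be the series with coefficients $a_n=c_n+c_n'+\theta n^{\theta-1}\phi(n^\theta)$.

To see that $F$ is a solution, let
$$\Theta_1(y)=\sum_n(c_n+c_n')W(n^\theta y),\qquad\Theta_2(y)=E\big(\phi\,W(\cdot\,y)\big),$$
so that $\Theta_F(y)=\Theta_1(y)+\Theta_2(y)+\int_0^\infty\phi(x)W(xy)\,\dd x$. All the sums and integrals here converge absolutely. By \eqref{eq:kW},
\begin{align*}
\int_0^\infty V(c+c')(x)W(xy)\,\dd x&=\Theta_1^*(y),\\
\int_0^\infty K_R\phi(x)W(xy)\,\dd x&=\omega y^{-1}\overline{E\big(\psi_R\phi\,W(\cdot/y)\big)}.
\end{align*}
By \eqref{eq:K}, applied to $V(c+c')$ and to $\chi$, we may sum the second identity over $R$. This gives $\int_0^\infty K\phi(x)W(xy)\,\dd x=\Theta_2^*(y)$. Now \eqref{eq:fix} yields
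$$\Theta_F=\Theta_1+\Theta_2+\Theta_1^*+\Theta_2^*.$$
Thus $\Theta_F=\Theta_F^*$, and $F$ is a solution by Lemma~\ref{lem:theta}.

It remains to prove \eqref{eq:corr}. Fix $\ep\in(0,1]$ and let $B=M_1Z^{-\ep}$. By \eqref{eq:Vcnorm} and Lemma~\ref{lem:K},
$$\max_n|c_n'|+\|V(c+c')\|_{\ep,\rho,m}+\|\chi\|_{1,\rho_0,m_0}\lesssim B.$$
Suppose that $\|\chi\|_{\kappa,\rho_0,m_0}\lesssim B$ for some $\kappa\in[\ep,1]$. Since $\chi=KV(c+c')+K\chi$, Lemma~\ref{lem:K} gives $\|\chi\|_{\ell(\kappa),\rho_0,m_0}\lesssim B$. As $\ell(\kappa)\le\theta\rho_0\kappa$ and $\theta\rho_0<1$, finitely many such steps take us from $\kappa=1$ to $\kappa=\ep$. One more step gives $|\chi(x)|\lesssim Bx^{\ell(\ep)}$ for $x\ge1$. We also have $|Vc'(x)|\lesssim Bx^{-\beta}\le Bx^{\ell(\ep)}$ for $x\ge1$. Together with \eqref{eq:Vc} for $j=0$ and the bound for $c'$, this proves \eqref{eq:corr}.
\end{proof}

We apply the theorem to translates and dilates of a step function with $N$ vanishing moments.

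\begin{lem}\label{lem:test}
Let $\theta\le(d-1)/2$ and $2/(d+1)\le\xi<\min\{1,2/d\}$. If $\theta=(d-1)/2$, assume that $\xi>2/(d+1)$. Then for all large $X$ there exist $F_X\in\cR_\theta$ and $X'\in[X/2,X]$ such that
\begin{equation}\label{eq:jump}
\R\big(A_{F_X}(X)-A_{F_X}(X')\big)\gtrsim X^{1-\xi}.
\end{equation}
Moreover, $\sup_X\|F_X\|_\ep<\infty$ for each $\ep>0$, and also for $\ep=0$ if $\theta<(d-1)/2$.
\end{lem}

\begin{proof}
Let $\rho=\xi/(d\xi-1)$. Then $1/d<\rho<1/\theta$, and we take $N$ from Theorem~\ref{thm:corr}. Let $T=X^\xi$, so that $Z=X^{d\xi-1}=o(X)$ and $T=Z^\rho$. Let $n_0=\lfloor X^{1/\theta}\rfloor$ and $H=\lfloor n_0/T\rfloor$, and define
$$c_n=X^{1-1/\theta}(-1)^i\binom Ni\quad\mbox{for }n_0-(i+1)H<n\le n_0-iH,\quad0\le i\le N,$$
and $c_n=0$ otherwise. For large $X$ this sequence is supported where $X/2<n^\theta\le X$, and $|c_n|\lesssim n^{\theta-1}$. The sum $\sum_nc_nf(n^\theta)$ is $X^{1-1/\theta}$ times a sum of $H$ differences of order $N$ and step $H$ of the function $v\mapsto f(v^\theta)$. Since $H/n_0\le1/T$, condition \eqref{eq:test} holds with $M\asymp X/T$. Thus $MT^{-(d-1)/2}\asymp X^{-\eta}$, where $\eta=\xi(d+1)/2-1\ge0$.

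Let $F_X$ be the solution given by Theorem~\ref{thm:corr}. The bounds for $\|F_X\|_\ep$ follow from \eqref{eq:corr}, because $\ell(\ep)\le\ep$, and $\ell(\ep)<0$ for small $\ep$ when $\theta<(d-1)/2$. By assumption either $\ell(0)<0$ or $\eta>0$, so $\ell(\ep)<\eta$ for small $\ep$. Hence \eqref{eq:corr} gives $a_n=(1+o(1))X^{1-1/\theta}$ uniformly for $n_0-H<n\le n_0$. This proves \eqref{eq:jump} with $X'=(n_0-H)^\theta$.
\end{proof}

\section{Optimal remainders for Dirichlet series}\label{sec:main}

Our main result shows that the first part of Theorem~\ref{thm:Landau} admits no improvement. The hypothesis on $\theta$ can be met for every $d>1$, and $\theta=1$ is allowed when $d>3$.

\begin{thm}\label{thm:main}
Suppose that $\theta<(d-1)/2$.
\begin{enumerate}
\item[\textup{(a)}] Let $r\colon[1,\infty)\to(0,\infty)$ be non-decreasing. If $A_F(x)=O(r(x))$ as $x\to\infty$ for every $F\in\cB_\theta$, then $x^{(d-1)/(d+1)}=O(r(x))$.
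\item[\textup{(b)}] There exists $F\in\cB_\theta$ such that
$$\limsup_{x\to\infty}\frac{|\R A_F(x)|}{x^{(d-1)/(d+1)}}>0.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $F_X$ be as in Lemma~\ref{lem:test} with $\xi=2/(d+1)$, so that $1-\xi=\alpha$.

Under the hypothesis of (a), the norm $\|F\|_0+\sup_{x\ge1}|A_F(x)|/r(x)$ is finite on $\cB_\theta$. It is complete by Lemma~\ref{lem:theta}, and it dominates $\|\cdot\|_0$. By the open mapping theorem the two norms are equivalent, so
$$|A_F(x)|\lesssim r(x)\|F\|_0,\quad x\ge1,\ F\in\cB_\theta.$$
Taking $F=F_X$ and using \eqref{eq:jump}, we obtain $X^\alpha\lesssim r(X)+r(X')\le2r(X)$ for all large $X$.

For (b) let $X_1$ be large and $X_{i+1}=X_i^{2/\alpha}$. The dual scales $Z_i=X_i^\alpha$ then satisfy $Z_{i+1}=X_i^2$. Fix $\ep$ with $\ell(\ep)<0$ and consider
$$G(x)=\sum_{i=1}^\infty\Big(\min\big\{x/Z_i,(Z_i/x)^\beta\big\}+Z_i^{-\ep}x^{\ell(\ep)}\Big),\quad x\ge1.$$
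This function is bounded, and its supremum over $[X_i/2,X_i]$ tends to $0$ as $i\to\infty$. The sequences $c$ belonging to different $X_i$ have disjoint supports. By \eqref{eq:corr} the sum $F=\sum_iF_{X_i}$ therefore converges coefficientwise, and the moduli of the $n$th coefficients have sum $O(n^{\theta-1})$. Dominated convergence and Lemma~\ref{lem:theta} show that $F\in\cB_\theta$. For $X_i/2<n^\theta\le X_i$, the coefficients of $F$ differ from the $i$th sequence $c$ by $O(n^{\theta-1}G(n^\theta))=o(n^{\theta-1})$. As in the proof of Lemma~\ref{lem:test} we get $\R(A_F(X_i)-A_F(X_i'))\gtrsim X_i^\alpha$ for large $i$, and (b) follows.
\end{proof}

Positivity of the coefficients does not help. Let $\tau_d(n)$ denote the coefficients of $\zeta(s)^d$, and let $xP_d(\log x)$ be the residue of $\zeta(s)^dx^s/s$ at $s=1$.

\begin{cor}\label{cor:Piltz}
Let $d\ge4$ be an integer and $\delta\in(0,1)$. There exist numbers $u_n>0$ with $|u_n-\tau_d(n)|\le\delta$ for all $n$ such that $\sum_nu_nn^{-s}$ differs from $\zeta(s)^d$ by an entire function of finite order, satisfies the same functional equation as $\zeta(s)^d$, and
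$$\limsup_{x\to\infty}\,x^{-(d-1)/(d+1)}\Big|\sum_{n\le x}u_n-xP_d(\log x)\Big|>0.$$
\end{cor}

\begin{proof}
Take $\gamma(s)=\pi^{-ds/2}\Gamma(s/2)^d$, $\omega=1$ and $\theta=1$. Let $F$ be as in Theorem~\ref{thm:main}(b), scaled so that $\|F\|_0\le\delta$. The function $\overline{F(\overline{s})}$ is also a solution, and hence so is $\sum_n(\R a_n)n^{-s}$. The remainders for the two sequences $u_n=\tau_d(n)\pm\R a_n$ differ by $2\R A_F(x)$, so at least one of them has all the stated properties.
\end{proof}

The next result includes the borderline case $\theta=(d-1)/2$, and in particular ordinary Dirichlet series of degree $3$.

\begin{thm}\label{thm:generic}
Suppose that $\theta\le(d-1)/2$. Then $\sigma_c(F)=(d-1)/(d+1)$ for all $F$ outside a meagre subset of $\cR_\theta$. In particular, every functional equation \eqref{eq:FE} of degree $d\ge3$ has a solution in $\cS^\sharp$ which satisfies the Ramanujan condition and violates \eqref{eq:conj}.
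\end{thm}

\begin{proof}
We have $\sigma_c(F)\le\alpha$ on $\cR_\theta$ by Theorem~\ref{thm:Landau}. For $0<\sigma<\alpha$ let $\cR_\theta^\sigma$ be the subspace on which $\sup_{x\ge1}x^{-\sigma}|A_F(x)|$ is finite. With this additional norm it is a Fr\'echet space, continuously embedded in $\cR_\theta$. Suppose that it is not meagre in $\cR_\theta$. The open mapping theorem, in the form \cite[Theorem~2.11]{Rud91}, then shows that the embedding is surjective and open. Hence there is $\ep>0$ such that
$$|A_F(x)|\lesssim x^\sigma\|F\|_\ep,\quad x\ge1,\ F\in\cR_\theta.$$
This contradicts Lemma~\ref{lem:test} if we choose $\xi>2/(d+1)$ so close to $2/(d+1)$ that $1-\xi>\sigma$. So each $\cR_\theta^\sigma$ is meagre. By partial summation, every $F$ with $\sigma_c(F)<\alpha$ lies in $\cR_\theta^\sigma$ for some rational $\sigma\in(0,\alpha)$. The result now follows from Baire's theorem.
\end{proof}

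Finally we turn to the question of Kaczorowski and Perelli. Recall that $\sigma_b(F)$ is the infimum of those $\sigma$ for which $F$ is bounded to the right of $\sigma$. The bilinear polynomials used below go back to Toeplitz \cite{Toe13}.

\begin{thm}\label{thm:abs}
If $d>3$, then there exists $F\in\cB_1$ such that $\sigma_b(F)<\sigma_a(F)$.
\end{thm}

\begin{proof}
Let $\theta=1$ and $\rho=2/(d-1)$, and take $N$ from Theorem~\ref{thm:corr}. Let $\delta=(d-3)/(4(d-1))$, and fix an integer $a\ge3$ so large that
$$1-\delta<\sigma_1:=\frac{a-1/2}{a+2}<\sigma_2:=\frac{a-1/4}{a+2}.$$
The functions in $\cB_1$ which are bounded for $\sigma>\sigma_1$ form a Banach space $\mathcal{W}$ with norm $\|F\|_{\mathcal{W}}=\|F\|_0+\sup_{\sigma>\sigma_1}|F(s)|$. Suppose that every series in $\mathcal{W}$ converges absolutely at $\sigma_2$. Then the open mapping theorem gives, as before,
\begin{equation}\label{eq:abs}
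\sum_n|a_n|n^{-\sigma_2}\lesssim\|F\|_{\mathcal{W}},\quad F\in\mathcal{W}.
\end{equation}
We show that this inequality is false.

For a large integer $P$ choose distinct primes $p_1,\dots,p_L,q_1,\dots,q_L$ in $[P,2P]$, with $L\asymp P/\log P$. Let $T=P^a$, $X=P^{a+2}$ and $L'=\lfloor P^{a-2}/(8(N+1))\rfloor$. Define $c$ by $\sum_nc_nn^{-s}=G_1(s)G_2(s)$, where
$$G_1(s)=\sum_{j,l=1}^L\frac{e^{2\pi ijl/L}}{(p_jq_l)^s},\qquad G_2(s)=\sum_{l=0}^{L'-1}\sum_{j=0}^N\binom Nj\frac{(-1)^j}{(T+(N+1)l+j)^s}.$$
The integers occurring in $G_1$ are distinct and at most $4P^2$. Those occurring in $G_2$ lie in $[T,T+T/(8P^2)]$. So all the products are distinct, and they lie in $[X,5X]$. It follows that $|c_n|\le2^N$ and $\sum_n|c_n|\asymp L^2L'\asymp P^a/\log^2P$, and hence
$$\sum_n|c_n|n^{-\sigma_2}\gtrsim P^{1/4}/\log^2P.$$
On the other hand, the matrix $(e^{2\pi ijl/L})$ has norm $L^{1/2}$, so $|G_1(s)|\le L^{3/2}P^{-2\sigma}$ for $\sigma\ge0$. Therefore
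$$|G_1(s)G_2(s)|\lesssim L^{3/2}L'X^{-\sigma_1}\lesssim1,\quad\sigma>\sigma_1.$$

The inner sum in $G_2$ is a difference of order $N$ with step $1$ at a point of size $T$, so \eqref{eq:test} holds with $M\lesssim T$. Here $Z=T^{d-1}/P^2$, so $T\le Z^\rho$ and
$$MT^{-(d-1)/2}Z^\delta\lesssim T^{(3-d)/2+(d-1)\delta}\le1.$$
We have $\delta<\beta$, and $\ell(\ep)\le-\delta$ for $\ep\le(d-3)/4$. The minimum in \eqref{eq:corr} is at most $(Z/n)^\delta$. Theorem~\ref{thm:corr} thus provides a solution $F$ with $|a_n-c_n|\lesssim n^{-\delta}$, uniformly in $P$. Since $\sigma_1>1-\delta$, the norm $\|F\|_{\mathcal{W}}$ stays bounded as $P\to\infty$, while the left-hand side of \eqref{eq:abs} tends to infinity. This contradiction shows that some $F\in\mathcal{W}$ has $\sigma_b(F)\le\sigma_1<\sigma_2\le\sigma_a(F)$.
\end{proof}

\begin{rem}
The restriction $\theta\le(d-1)/2$ has a simple meaning. The extremal sequence at scale $X$ has a dual at scale $Z=X^\alpha$, which oscillates at frequency $Z^{2/(d-1)}$ in the logarithmic variable. The nodes $n^\theta$ resolve frequencies up to $Z^{1/\theta}$ at that scale, and for ordinary series of degree $2$ this is not enough. The degree enters the proofs only through such inequalities, so it need not be an integer. This agrees with the abundance of summation formulas on supercritical sets found in \cite{KNS}. The construction does not produce Euler products, so it says nothing against the conjectured remainders for arithmetic $L$-functions. It shows that, for ordinary series of degree at least $3$, any improvement on Landau's exponent must use more than the functional equation and the Ramanujan condition.
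\end{rem}

\begin{thebibliography}{99}

\bibitem{CN62} K.~Chandrasekharan and R.~Narasimhan, Functional equations with multiple gamma factors and the average order of arithmetical functions, \emph{Ann. of Math.} 76 (1962), 93--136.

\bibitem{CG06} J.B.~Conrey and A.~Ghosh, Remarks on the generalized Lindel\"of hypothesis, \emph{Funct. Approx. Comment. Math.} 36 (2006), 71--78.

\bibitem{DS19a} G.~Debruyne and D.~Seifert, An abstract approach to optimal decay of functions and operator semigroups, \emph{Israel J. Math.} 233 (2019), 439--451.

\bibitem{DS19b} G.~Debruyne and D.~Seifert, Optimality of the quantified Ingham-Karamata theorem for operator semigroups with general resolvent growth, \emph{Arch. Math.} 113 (2019), 617--627.

\bibitem{DV18} G.~Debruyne and J.~Vindas, Note on the absence of remainders in the Wiener-Ikehara theorem, \emph{Proc. Amer. Math. Soc.} 146 (2018), 5097--5103.

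\bibitem{FI05} J.B.~Friedlander and H.~Iwaniec, Summation formulae for coefficients of $L$-functions, \emph{Canad. J. Math.} 57 (2005), 494--505.

\bibitem{Hec36} E.~Hecke, \"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung, \emph{Math. Ann.} 112 (1936), 664--699.

\bibitem{Hua21} B.~Huang, On the Rankin-Selberg problem, \emph{Math. Ann.} 381 (2021), 1217--1251.

\bibitem{KP05} J.~Kaczorowski and A.~Perelli, On the structure of the Selberg class, VI: non-linear twists, \emph{Acta Arith.} 116 (2005), 315--341.

\bibitem{KP17} J.~Kaczorowski and A.~Perelli, Some remarks on the convergence of the Dirichlet series of $L$-functions and related questions, \emph{Math. Z.} 285 (2017); arXiv:1506.07630.

\bibitem{KNS} A.~Kulikov, F.~Nazarov and M.~Sodin, Fourier uniqueness and non-uniqueness pairs, arXiv:2306.14013.

\bibitem{Lan15} E.~Landau, \"Uber die Anzahl der Gitterpunkte in gewissen Bereichen (Zweite Abhandlung), \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1915), 209--243.

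\bibitem{Rud91} W.~Rudin, \emph{Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem{Ste93} E.M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tit86} E.C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, second edition, Oxford University Press, 1986.

\bibitem{Toe13} O.~Toeplitz, \"Uber eine bei den Dirichletschen Reihen auftretende Aufgabe aus der Theorie der Potenzreihen von unendlichvielen Ver\"anderlichen, \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1913), 417--432.

\end{thebibliography}

\end{document}
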